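# Beyond the $N^{-2}$ Barrier: Higher-Order Shearlet Frames and the Smallest Dictionaries for Smooth Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that discrete bendlets and higher-order shearlets form frames and break the $N^{-2}$ barrier for piecewise smooth images. This answers two questions of Lessig, Petersen and Schäfer. For $C^\beta$ edges in $\mathbb R^d$, the systems reach the optimal squared $N$-term error $N^{-\beta/(d-1)}$, with a logarithmic loss only if $d=2$. The generator may be compactly supported.

We also determine how large a dictionary must be to deliver a given rate. In the plane, the error $N^{-\sigma}$ requires of the order of $N^{\gamma}$ elements, where $\gamma=1+\sum_{i\ge0}(\sigma-i)_+$. This holds for elements of arbitrary shape and any selection rule, under a condition that limits cancellation among the terms. Higher-order shearlets attain this bound, as well as its analogue in every dimension.

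## 1. Introduction

The cost of approximating a piecewise smooth image is dominated by its edges. For $C^2$ edges in the plane, $N$ curvelets or shearlets give a squared error of order $N^{-2}$, up to logarithms [2, 3, 4]. For $C^\beta$ edges the benchmark is $N^{-\beta}$, but systems of straight elements remain at $N^{-2}$ when $\beta>2$, whatever their scaling law [6].

Lessig, Petersen and Schäfer [1] proposed to bend the elements. They replaced the linear shear by a polynomial one and showed that the second-order elements, called bendlets, detect curvature. They expected discrete systems of this kind to pass the $N^{-2}$ barrier, and they asked whether such systems are frames. The usual route to the frame property is closed, because there is no underlying group. We answer both questions affirmatively.

Each new shape parameter enlarges the dictionary, and so a more basic question arises. *How many elements are needed to exploit the smoothness of edges?* The benchmark rates refer to polynomial depth search [5], in which the $N$ terms must be found among the first $N^\gamma$ elements for some unspecified $\gamma$. The degree $\gamma$ governs the cost of computing or storing the transform. For bendlets reaching the error $N^{-3}$ we will find $\gamma=7$, whereas an image at the corresponding resolution has only $N^6$ pixels. One might hope that better designed elements avoid this excess.

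We show that they cannot, unless the approximants rely on strong cancellation. In $\mathbb R^d$, with $n=d-1$, the least degree compatible with the squared error $N^{-\sigma/n}$, $\sigma>1$, is

$$
\gamma(\sigma)=1+\frac1n\sum_{a\in\mathbb N_0^n}(\sigma-|a|)_+ . \tag{1.1}
$$

It is attained by shearlets of order $\lceil\sigma\rceil-1$ with scaling parameter $\alpha=1/\sigma$.

### 1.1. Related Work

Donoho [5] introduced the benchmark for polynomial depth search. The range $1<\beta\le2$ is covered by $\alpha$-curvelets [7], and Schäfer [6] established their limitations for $\beta>2$. These lower bounds either concern particular systems or rest on entropy, which does not see the degree of the search. We know of no earlier determination of this degree beyond the $N^{-2}$ barrier. Higher-order shears were further studied by Fink [8], for the classification of singularities.

The benchmark rate itself is known to be attainable by bandlets in the plane [9, 10], and by surflets in all dimensions [11]. Bandlets adapt a basis to a geometric flow. Surflets are indicator functions with polynomial boundaries on dyadic cubes. We borrow the scale-dependent quantization of Taylor coefficients from [11]. Our selection rule is a best-basis rule in the sense of [12, 10]. The frame construction uses the principle of painless expansions [13]. As for ordinary shearlets [14], compact support is obtained by sampling densely enough.

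The lower bound rests on Fourier restriction. In the plane, the required estimate is Drury's theorem for the moment curve [15]. In higher dimensions we need its counterpart for all monomials of degree at most $l$, which we derive from Drury's theorem. For the quadratic case see Oberlin [16].

Trade-offs between storage and query time for polynomial slabs, in a different model, were studied by Afshani and Cheng [17]. With unrestricted cancellation our question resembles the lower bound problem for linear data structures, whose difficulty is explained in [18].

### 1.2. Outline and Contribution

In Section 2 we discretize the systems of [1] in any dimension. Theorem 2.4 shows that *every* assignment of bendings to scales and cells yields a frame, with uniform bounds. Suitable generators give Parseval frames.

Section 3 contains the approximation result, Theorem 3.3. For Parseval generators, the rate is achieved by choosing one bending in each cell and thresholding (Corollary 3.4). The choice of bendings depends on the image.

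In Section 4 we prove that no dictionary does better than (1.1). Theorem 4.1 gives this for every $\sigma$, provided that the terms of the approximant are, in a square mean sense, no rougher than the image. For $\sigma\le d+1$, which includes bendlets, the usual decay of the coefficients can replace this condition.

## 2. Construction

Let $d\ge2$, $n=d-1$ and $Q=[-1,1]^d$, and write $x=(x_1,x')$. A hat denotes the Fourier transform in the first variable only, with kernel $e^{-2\pi \mathrm i x_1\xi}$. We write $\eta(D_1)$ for the multiplier with symbol $\eta(\xi)$.

Let $\mathcal P_l$ be the space of real polynomials $p(y)=\sum_{|a|\le l}p_ay^a$ on $\mathbb R^n$. It carries the norm $|p|=\sum|p_a|$ and Lebesgue measure in the coefficients. Affine polynomials are written $k(y)=k_0+k'\cdot y$, with $|k|=|k_0|+|k'|$.

In Sections 2 and 3 we fix $\sigma>1$ and put

$$\alpha=1/\sigma,\qquad l=\lceil\sigma\rceil-1 .$$

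### 2.1. The discrete higher-order shearlet systems

Fix a real window $\phi\in C_c^\infty((-1,1)^n)$ with $\sum_{m\in\mathbb Z^n}\phi(\cdot-m)^2=1$.

**Definition 2.1.** A Schwartz function $\psi$ on $\mathbb R$ is *admissible* if it has $n$ vanishing moments and $\hat\psi\ne0$ on $1\le|\xi|\le2$. It is *tight* if, in addition, $\hat\psi$ is supported in $\frac12<|\xi|<4$ and $\eta=|\xi|^{-n}|\hat\psi|^2$ satisfies

$$
\sum_{j\in\mathbb Z}\eta(2^{-j}\xi)=1\qquad(\xi\ne0). \tag{2.1}
$$

Admissible functions can have compact support. An example is the $n$-th derivative of a narrow bump.

For admissible $\psi$, choose a smooth $\eta\ge0$ that satisfies (2.1) and is compactly supported in $\{\frac12<|\xi|<4,\ \hat\psi\neq0\}$. Define $\tilde\psi$, with the same frequency support as $\eta$, by $\hat\psi\,\overline{\hat{\tilde\psi}}=|\xi|^n\eta$. In the tight case we take instead the $\eta$ of Definition 2.1 and $\tilde\psi=\psi$.

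For a function $\rho$ on $\mathbb R$ and $j\in\mathbb Z$, $m\in\mathbb Z^n$, $p\in\mathcal P_l$, set

$$
\rho_{j,m,p}(x)=2^{j(1+n\alpha)/2}\rho\big(2^jx_1-p(y)\big)\phi(y),\qquad y=2^{\alpha j}x'-m .
$$

We call $(j,m)$ a *cell*. Given a sampling constant $0<\tau\le1/32$, let $\mathbb A$ be the set of affine polynomials with coefficients in $\tau\mathbb Z$. Let $\mathbb B$ be the set of polynomials in $\mathcal P_l$ with coefficients in $\tau\mathbb Z$ and no affine part. The elements of $\mathbb B$ are the *bendings*.

**Definition 2.2.** The *discrete $l$-th order $\alpha$-shearlet system* $\mathrm{SH}$ consists of the functions $\psi_{j,m,b+k}$, for all cells $(j,m)$, $b\in\mathbb B$ and $k\in\mathbb A$, together with their copies under interchanging $x_1$ with another coordinate.

For $d=2$, the function $\psi_{j,m,p}$ belongs to the continuous system of [1] with generator $\psi\otimes\phi$. Its scale is $2^{-j}$, its position is $(2^{-j}p_0,2^{-\alpha j}m)$, and its shear parameters are $2^{-j(1-\alpha i)}p_i$. The case $l=2$ gives bendlets. We do not truncate the range of the shears, since the search depth will do this for us.

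### 2.2. A heuristic count

The following count explains (1.1) and is not used in the proofs. An element of scale $j$ has width $2^{-j}$ and length $2^{-\alpha j}$. Over this length, a $C^\sigma$ edge stays within $O(2^{-j})$ of its Taylor polynomial of degree $l$. Thus about $N=2^{jn\alpha}$ elements should give the squared error $2^{-j}=N^{-\sigma/n}$.

To follow an arbitrary edge, the coefficient $p_a$ must range over about $2^{j(1-\alpha|a|)}$ values. Multiplying these numbers by the number of cells gives

$$
2^{jn\alpha}\prod_{|a|\le l}2^{j(1-\alpha|a|)}=2^{jn\alpha\gamma(\sigma)}=N^{\gamma(\sigma)}.
$$

### 2.3. The frame property

A *bending field* is an arbitrary choice of $b_{j,m}\in\mathbb B$ for each cell. Given one, put

$$A_\rho f=\big(\tau^{d/2}\langle f,\rho_{j,m,b_{j,m}+k}\rangle\big)_{j,m,k}.$$

Fix $\vartheta\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ on $[-\frac14,\frac14]$. Split $\psi=\psi^{\rm lo}+\psi^{\rm hi}$, where $\hat\psi^{\rm lo}(\xi)=\vartheta(\tau\xi)\hat\psi(\xi)$. For tight generators, $\psi^{\rm hi}=0$.

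**Lemma 2.3.** *For every bending field,*

$$\|A_\rho\|_{L^2\to\ell^2}\le C_d\sup_\xi|\xi|^{-n}(1+|\xi|)^d|\hat\rho(\xi)|.$$

*Moreover, for every $j$ and $f\in L^2(\mathbb R^d)$,*

$$
\tau^d\sum_{m,k}\langle f,\tilde\psi_{j,m,b_{j,m}+k}\rangle\,\psi^{\rm lo}_{j,m,b_{j,m}+k}=\eta(2^{-j}D_1)f . \tag{2.2}
$$

*Proof.* The unitary map $F\mapsto2^{j(1+n\alpha)/2}F(2^jx_1-b(y),y)$ sends $\rho_{0,0,k}$ to $\rho_{j,m,b+k}$. For any symbol $w$, it conjugates $\phi^2w(D_1)$ into $\phi(2^{\alpha j}x'-m)^2w(2^{-j}D_1)$, which does not depend on $b$. We may therefore compute in the cell $(0,0)$ with $b=0$. There

$$
\langle f,\rho_{0,0,k}\rangle=\iint\overline{\hat\rho(\xi)}\,\hat f(\xi,y)\phi(y)\,e^{2\pi \mathrm i\xi(k_0+k'\cdot y)}\,dy\,d\xi . \tag{2.3}
$$

If $v\in L^2(\mathbb R^r)$ is supported in a cube of side $T$, periodization gives

$$
\theta^r\sum_{z\in\theta\mathbb Z^r}\Big|\int v(y)e^{2\pi \mathrm iz\cdot y}dy\Big|^2\le(1+\theta T)^r\|v\|_2^2\qquad(\theta>0). \tag{2.4}
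$$

Suppose that $\hat\rho$ is supported in $2^s\le|\xi|\le2^{s+1}$. Apply (2.4) in $\xi$ with $\theta=\tau$, and then in $y$ with $\theta=\tau|\xi|$. This yields

$$
\tau^d\sum_k|\langle f,\rho_{0,0,k}\rangle|^2\lesssim(1+2^s)^d\,2^{-sn}\iint|\hat\rho\,\hat f\phi|^2 .
$$

Summing over the cells gives $\|A_\rho\|\lesssim(1+2^s)^{d/2}2^{-sn/2}\|\hat\rho\|_\infty$. Summing over dyadic pieces of a general $\hat\rho$ proves the first claim.

Now take $\rho=\tilde\psi$ in (2.3). The Fourier transform of $\psi^{\rm lo}_{0,0,k}$ is $\hat\psi^{\rm lo}(\xi)\phi(y)e^{-2\pi \mathrm i\xi k(y)}$. Hence the sum over $k_0$ in (2.2) inverts a Fourier series on $|\xi|<1/(2\tau)$. The sum over $k'$ then inverts a Fourier series in $y$ of period $1/(\tau|\xi|)\ge8$, and contributes the factor $|\xi|^{-n}$. The result is

$$|\xi|^{-n}\hat\psi^{\rm lo}\,\overline{\hat{\tilde\psi}}\,\phi^2\hat f=\eta\,\phi^2\hat f.$$

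Summation over $m$ proves (2.2). ∎

**Theorem 2.4.** *Let $\psi$ be admissible and $\tau$ sufficiently small.*

1. *For every bending field, $\{\tau^{d/2}\psi_{j,m,b_{j,m}+k}\}_{j,m,k}$ is a frame for $L^2(\mathbb R^d)$. The bounds do not depend on the field.*
2. *For any positive weights with $\sum_{b\in\mathbb B}w_b=1$, the family $\{\tau^{d/2}w_b^{1/2}\psi_{j,m,b+k}\}_{j,m,b,k}$ is a frame with the same bounds. For $l\ge2$, the unweighted family has no upper frame bound.*
3. *If $\psi$ is tight, these are Parseval frames for every $\tau\le1/32$.*

*Proof.* Lemma 2.3 gives the upper bound and $\|A_{\psi^{\rm hi}}\|=O(\tau)$. By (2.1) and the adjoint of (2.2),

$$A_{\tilde\psi}^*A_\psi=\mathrm{Id}+A_{\tilde\psi}^*A_{\psi^{\rm hi}} .$$

Thus $\|f\|_2\le2\|A_{\tilde\psi}\|\,\|A_\psi f\|_2$ for small $\tau$, and $A_\psi^*A_\psi=\mathrm{Id}$ in the tight case.

For the second claim, average the frame inequalities of the constant fields with the weights $w_b$. Without weights, each of the infinitely many constant fields contributes at least a fixed multiple of $\|f\|_2^2$. ∎

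Since $\mathrm{SH}$ is a union of $d$ such families, it too is a frame after weighting. The weights have no effect on the set of $N$-term sums.

## 3. The Approximation Result

We write $C^\beta$ for the functions whose derivatives up to order $\lceil\beta\rceil-1$ are bounded, the highest ones being Hölder continuous with exponent $\beta+1-\lceil\beta\rceil$.

**Definition 3.1.** Let $\beta>1$ and $\nu\in\mathbb N$. A *horizon function* has, after an interchange of coordinates, the form

$$f=g_0+g_1\mathbf 1_{\{x_1<E(x')\}},$$

where $g_0,g_1$ are supported in $Q$ and $g_0,g_1,E$ have $C^\beta$ norm at most $\nu$. The class $\mathcal E^\beta(\nu)$ consists of the sums of at most $\nu$ horizon functions.

A fixed partition of unity shows that, for large $\nu$, this class contains the usual cartoons $f_0+f_1\mathbf 1_U$ with uniformly $C^\beta$ parts and boundary. Errors are measured on the image domain $Q$.

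**Definition 3.2.** The *roughness* of an expansion $\sum_{i\in I}c_i\varphi_i$ in $L^2(\mathbb R^d)$ is

$$
V=\sup_{z\ne0}\frac1{|z|}\sum_{i\in I}|c_i|^2\,\|\varphi_i(\cdot-z)-\varphi_i\|_2^2 .
$$

Roughness depends only on the terms $c_i\varphi_i$, and not on the normalization of the dictionary. If the $\varphi_i$ are indicator functions of sets $T_i$, as for wedgelets or piecewise constants on adaptive meshes, then $V\le\sum|c_i|^2\operatorname{Per}(T_i)$. A cartoon, regarded as a single term, has bounded roughness. A bound on $V$ therefore excludes approximants whose terms have much more fine-scale content than the image.

**Theorem 3.3.** *Let $1<\sigma\le\beta$, $\nu\in\mathbb N$, and let $\psi$ be admissible. Let $\tau$ be sufficiently small in terms of these data; if $\psi$ is tight, $\tau\le1/32$ suffices. Then there are an enumeration $(\varphi_i)_{i\ge1}$ of $\mathrm{SH}$ and a constant $C$ with the following property.*

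*For every $f\in\mathcal E^\beta(\nu)$ there are coefficients $c_i$ and sets $\emptyset=I_1\subset I_2\subset\cdots$, with $\#I_N\le N$, such that $f_N=\sum_{i\in I_N}c_i\varphi_i$ satisfies:*

1. *(Rate)*
$$
\|f-f_N\|_{L^2(Q)}^2+\sum_{i\notin I_N}|c_i|^2\le CN^{-\sigma/n}. \tag{3.1}
$$
*In the critical case $d=2$, $\sigma=\beta$, the right side is multiplied by $(\log 2N)^{\beta+1}$.*
2. *(Search depth) $I_N\subset[1,CN^{\gamma(\sigma)}]$.*
3. *(Roughness) The expansion of $f_N$ has roughness at most $C$.*

For example, for $\beta>\sigma$ we obtain the following values.

| System | $d$ | Range of $\sigma=1/\alpha$ | Squared error | Search depth |
|---|---|---|---|---|
| shearlets | 2 | $(1,2]$ | $N^{-\sigma}$ | $N^{2\sigma}$ |
| bendlets | 2 | $(2,3]$ | $N^{-\sigma}$ | $N^{3\sigma-2}$ |
| third order | 2 | $(3,4]$ | $N^{-\sigma}$ | $N^{4\sigma-5}$ |
| bendlets | 3 | $(2,3]$ | $N^{-\sigma/2}$ | $N^{3\sigma-3}$ |

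In particular, bendlets break the barrier throughout the range $\frac13<\alpha<\frac12$ in which they classify curvature. The choice $\sigma=\beta$ gives the benchmark exponent.

*Proof.* In Parts 1–5, $f$ is a single horizon function as displayed in Definition 3.1. The number $L$ is arbitrarily large. Constants may depend on $L$ and, except in (3.3) and Part 3, on $\tau$.

**Part 1. Removal of the negative scales.**

Put $\chi=1-\sum_{j\ge0}\eta(2^{-j}\cdot)$. This function is smooth, takes values in $[0,1]$, and vanishes for $|\xi|\ge2$. Choose $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$.

The operator $B=\zeta\,\chi(D_1)$ is compact on $L^2(\mathbb R)$. Its norm is less than $1$, since otherwise a nonzero band-limited function would have compact support. Letting $B$ act in $x_1$, define

$$g_2=\sum_{i\ge1}B^if,\qquad f^+=f+g_2 .$$

Then $g_2=Bf^+$, and so

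$$
(1-\chi(D_1))f^+=f\quad\text{on }Q. \tag{3.2}
$$

The operator $\sum_{i\ge1}B^i=B+B(\mathrm{Id}-B)^{-1}B$ has a smooth kernel $Z(x_1,t)$. Substituting $t\mapsto t+E(x')$ in $g_2(x)=\int Z(x_1,t)f(t,x')\,dt$ shows that $\|g_2\|_{C^\beta}\lesssim1$. We absorb $g_2$ into $g_0$. Thus $f^+$ has the same form as $f$, with support in $2Q$.

**Part 2. Decay of the coefficients.**

For a cell with $j\ge0$, write $x'=X(y)=2^{-\alpha j}(y+m)$. Take the Taylor polynomial of degree $l$ of $2^jE\circ X$ at $0$, and round its coefficients to $\tau\mathbb Z$. Call the result $p_{j,m}$, and put $r_{j,m}=2^jE\circ X-p_{j,m}$. Since $\alpha\beta\ge\alpha\sigma=1$, Taylor's theorem gives

$$
|(p_{j,m})_a|\lesssim2^{j(1-\alpha|a|)},\qquad\|r_{j,m}\|_{C^\beta([-3,3]^n)}\lesssim1 . \tag{3.3}
$$

For $\mu=(j,m,k)$ with $j\ge0$ and $k\in\mathbb A$, write $\psi_\mu=\psi_{j,m,p_{j,m}+k}$, and likewise for the other generators. These functions belong to one bending field. Let $\tilde c_\mu=\tau^d\langle f^+,\tilde\psi_\mu\rangle$.

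We use one weight for the edge and one for the smooth regions:

$$
\omega_1(\mu)=2^{j/(2\beta)}(1+|k|),\qquad\omega_2(\mu)=2^j+|k_0|+2^{\alpha j}|k'| .
$$

They define the complete sequence norms

$$
\|c\|_{(i)}^2=\sup_{j\ge0,\ \Lambda>0}\ \Lambda^{2\beta}\sum_{m,k:\ \omega_i(j,m,k)>\Lambda}|c_{j,m,k}|^2,\qquad i=1,2.
$$

Since $\omega_i\ge2^{j/(2\beta)}$, a sequence of bounded norm has energy $O(2^{-j})$ at scale $j$. We claim that

$$
\tilde c=\tilde c^1+\tilde c^2,\qquad\|\tilde c^i\|_{(i)}\lesssim1, \tag{3.4}
$$

where both sequences vanish unless $|m|\lesssim2^{\alpha j}$.

Fix a cell and straighten the edge by setting

$$G_i(t,y)=g_i\big(2^{-j}t+E(X(y)),X(y)\big),\qquad i=0,1.$$

Let $S$ be convolution in $t$ with a Schwartz function whose Fourier transform equals $1$ near $0$ and vanishes for $|\xi|\ge\frac14$. Put

$$
h^1=(SG_1)\mathbf 1_{t<0},\qquad h^2=(G_0-SG_0)+(G_1-SG_1)\mathbf 1_{t<0},
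$$

$$
F^i(u,y)=\phi(y)\int h^i(t,y)\,\overline{\tilde\psi(t-u+r_{j,m}(y))}\,dt .
$$

The functions $SG_i(\cdot,y)$ are orthogonal to all translates of $\tilde\psi$. A change of variables therefore gives $\tilde c=\tilde c^1+\tilde c^2$, with

$$
\tilde c^i_{j,m,k}=\tau^d2^{-j(1+n\alpha)/2}\,\mathcal RF^i(k),\qquad\mathcal RF(k)=\int F(k(y),y)\,dy .
$$

These coefficients vanish unless $|m|\lesssim2^{\alpha j}$. Consequently, summing their squares over $m$ multiplies a uniform bound for $\sum_k|\mathcal RF^i(k)|^2$ by $O(2^{-j})$.

By the same orthogonality, the integral over $t<0$ that defines $F^1$ is minus the corresponding integral over $t>0$. Using the first form for $u>0$ and the second for $u<0$, we obtain

$$
\|F^1(u,\cdot)\|_{C^\beta}\lesssim(1+|u|)^{-L}. \tag{3.5}
$$

Next, $|h^2|\lesssim2^{-j\beta}$ by Taylor's theorem in $t$. The top Hölder seminorm of $h^2(t,\cdot)$ is $O(2^{-j\alpha\beta})$. By interpolation, so is its full $C^\beta$ norm. Also, $G_i=0$ unless $|t|\lesssim2^j$. Hence, for a constant $C_0$,

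$$
\begin{gathered}
|F^2|\lesssim2^{-j\beta},\qquad\|F^2(u,\cdot)\|_{C^\beta}\lesssim2^{-j\alpha\beta},\\
\|F^2(u,\cdot)\|_{C^\beta}\lesssim|u|^{-L}\quad\text{for }|u|>C_02^j .
\end{gathered} \tag{3.6}
$$

For $F=F^i$, the transform $\hat F$ is supported in $\{\frac12\le|\xi|\le4\}\times[-1,1]^n$, and $\mathcal RF(k)=\iint\hat F(\xi,y)e^{2\pi \mathrm i\xi k(y)}dy\,d\xi$. It follows that, for $K\ge1$,

$$
\sum_k|\mathcal RF(k)|^2\lesssim\|F\|_2^2,\qquad
\sum_{|k'|>K}|\mathcal RF(k)|^2\lesssim K^{-2\beta}\int\|F(u,\cdot)\|_{C^\beta}^2\,du . \tag{3.7}
$$

The first bound comes from two applications of (2.4). For the second, first sum over $k_0$ by (2.4). Then note that the mean of $|e^{2\pi \mathrm i\xi k'\cdot z}-1|^{2\lceil\beta\rceil}$ over $|z|\le1/K$ is bounded below when $|k'|>K$. So we can apply (2.4) in $y$ to the difference of $\hat F$ of order $\lceil\beta\rceil$ and step $z$. By Plancherel's theorem in $u$, the squared $L^2$ norm of this difference is $\lesssim|z|^{2\beta}\int\|F(u,\cdot)\|_{C^\beta}^2du$.

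We now verify (3.4) for $i=1$. Put $K=2^{-j/(2\beta)}\Lambda$. If $K\le4$, the whole scale has energy $\lesssim2^{-j}\lesssim\Lambda^{-2\beta}$. If $K>4$, the terms with $|k'|>K/4$ contribute $\lesssim2^{-j}K^{-2\beta}=\Lambda^{-2\beta}$. The other terms with $\omega_1>\Lambda$ have $|k_0|\ge K/2$ and $|k(y)|\ge|k_0|/2$ on $[-1,1]^n$. By (3.5) they contribute $\lesssim2^{-j}K^{d-2L}$.

For $i=2$, the whole scale has energy $\lesssim2^{-2j\beta}$ by (3.6) and (3.7). This suffices if $\Lambda\le4(1+C_0)2^j$. For larger $\Lambda$, the terms with $|k'|>2^{-\alpha j}\Lambda/4$ contribute

$$\lesssim2^{-j}(2^{-\alpha j}\Lambda)^{-2\beta}\,2^{j-2j\alpha\beta}=\Lambda^{-2\beta}.$$

The other terms with $\omega_2>\Lambda$ have $|k_0|\ge\Lambda/2$ and $|k(y)|\ge|k_0|/2>C_02^j$. They contribute $\lesssim\Lambda^{d-2L}$. This proves (3.4).

**Part 3. Correction of the aliasing.**

We construct $c=c^1+c^2$, with the same norm and support bounds as in (3.4), such that

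$$
\sum_\mu c_\mu\psi_\mu=(1-\chi(D_1))f^+ . \tag{3.8}
$$

If $\psi$ is tight, $c=\tilde c$ works by (2.2). In general, consider the matrix

$$\Gamma_{\mu^*,\mu}=\tau^d\langle\psi^{\rm hi}_\mu,\tilde\psi_{\mu^*}\rangle,\qquad\mu=(j,m,k),\quad\mu^*=(j+s,m^*,k^*).$$

An entry vanishes unless $2^s\ge1/(16\tau)\ge2$ and the windows of the two cells overlap. Let $z$ be the local coordinate of the finer cell, so that $y=2^{-\alpha s}(z+m^*)-m$. Put

$$
\ell(z)=k^*(z)-2^sk(y),\qquad\pi_0(z)=p_{j+s,m^*}(z)-2^sp_{j,m}(y).
$$

Plancherel's theorem gives

$$
\Gamma_{\mu^*,\mu}=\tau^d2^{s(1-n\alpha)/2}\iint\hat\psi^{\rm hi}(2^s\xi)\,\overline{\hat{\tilde\psi}(\xi)}\,\phi(y)\phi(z)\,e^{2\pi \mathrm i\xi\pi_0(z)}\,e^{2\pi \mathrm i\xi\ell(z)}\,d\xi\,dz .
$$

Since $\pi_0=2^sr_{j,m}(y)-r_{j+s,m^*}(z)$, the polynomial $\pi_0$ has coefficients $O(2^s)$ by (3.3). The functions $\hat\psi^{\rm hi}$ are Schwartz uniformly in $\tau$. So every derivative of the factor in front of $e^{2\pi \mathrm i\xi\ell(z)}$ is $O(2^{-sL})$. Integrate by parts in $z$ if $|\ell'|\ge|\ell_0|/2$, and in $\xi$ otherwise. This gives

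$$|\Gamma_{\mu^*,\mu}|\lesssim\tau^d2^{-sL}(1+|\ell|)^{-L}.$$

Let $\Gamma^{s,v}$ be the part of $\Gamma$ with scale difference $s$ and $2^v\le1+|\ell|<2^{v+1}$. Fix the two cells and one of $k,k^*$. As the other varies, the polynomials $\ell$ are separated by a fixed multiple of $\tau$. Each row and column of $\Gamma^{s,v}$ therefore has $O(\tau^{-d}2^{sn+vd})$ nonzero entries. As $L$ is arbitrary, Schur's test yields

$$\|\Gamma^{s,v}\|_{\ell^2\to\ell^2}\lesssim2^{-(s+v)L}.$$

On the nonzero entries we have $|k_0^*|\lesssim|\ell|+2^s|k|$ and $|(k^*)'|\le|\ell|+2^{s(1-\alpha)}|k'|$. Hence $\omega_i(\mu^*)\lesssim2^{2s+v}\omega_i(\mu)$ for $i=1,2$. The operator norm of $\Gamma$ for $\|\cdot\|_{(i)}$ is thus

$$
\lesssim\sum_{2^s\ge1/(16\tau)}\ \sum_{v\ge0}2^{(2s+v)\beta-(s+v)L}\lesssim\tau .
$$

For small $\tau$, the series $c^i=\sum_{r\ge0}(-\Gamma)^r\tilde c^i$ converges, and $\|c^i\|_{(i)}\le2\|\tilde c^i\|_{(i)}$. Each application of $\Gamma$ passes to an overlapping cell of strictly finer scale. The total displacement in $x'$ is therefore $\lesssim\sum_j2^{-\alpha j}$, and $c^i$ vanishes unless $|m|\le C_12^{\alpha j}$, for a constant $C_1$.

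Finally, $\sum c_\mu\psi_\mu^{\rm hi}$ has no frequencies in $|\xi|\le2$. By (2.2) it equals $\sum(\Gamma c)_\mu\psi^{\rm lo}_\mu$. Since $c+\Gamma c=\tilde c$, we get $\sum c_\mu\psi_\mu=\sum\tilde c_\mu\psi_\mu^{\rm lo}$. Another application of (2.2) proves (3.8).

**Part 4. Number of terms, error and search depth.**

Put

$$\varepsilon=\frac1{2d}\Big(n\alpha-\frac d{2\beta}\Big)\ge0.$$

This number vanishes exactly in the critical case. For $0\le j\le J$, set

$$K_j=2^{(J-j)(\varepsilon+1/(2\beta))},\qquad\Lambda_j=2^{j/(2\beta)}K_j .$$

Let $\Omega_J$ consist of the indices with $j\le J$, $|m|\le C_12^{\alpha j}$ and $\min(\omega_1,\omega_2)\le\Lambda_j$. These sets increase with $J$.

At scale $j$, the condition on $\omega_1$ admits $O(2^{jn\alpha}K_j^d)$ indices. The condition on $\omega_2$ admits $O(\Lambda_j^d)$ indices, and $\Lambda_j^d\le2^{jn\alpha}K_j^d$. Therefore

$$
\#\Omega_J\lesssim2^{Jn\alpha}\sum_{j\le J}2^{-d\varepsilon(J-j)},\qquad
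\sum_{\mu\notin\Omega_J}|c_\mu|^2\lesssim2^{-J}\sum_{j\le J}2^{-2\beta\varepsilon(J-j)} . \tag{3.9}
$$

The second bound uses $\Lambda_j^{-2\beta}$ for $j\le J$ and $2^{-j}$ for $j>J$. Both sums over $j$ are bounded if $\varepsilon>0$, and they equal $J+1$ if $\varepsilon=0$. By (3.2), (3.8) and Lemma 2.3, the coefficient tail also bounds the squared error on $Q$, up to a constant.

On $\Omega_J$ we have $|k'|\le K_j$ and $|k_0|\le2^jK_j$. By (3.3), the selected elements lie in the set $\mathcal D_J$ of all $\psi_{j,m,p}\in\mathrm{SH}$ with $0\le j\le J$, $|m|\le C_12^{\alpha j}$ and

$$
|p_a|\le C2^{j(1-\alpha|a|)}K_j\quad(|a|\le1),\qquad|p_a|\le C2^{j(1-\alpha|a|)}\quad(|a|\ge2).
$$

We include in $\mathcal D_J$ the copies for the other coordinates. This set does not depend on $f$. Since $K_j^d\le2^{(J-j)n\alpha}$ and $\gamma(\sigma)>1$,

$$
\#\mathcal D_J\lesssim\sum_{j\le J}2^{jn\alpha\gamma(\sigma)}K_j^d\lesssim2^{Jn\alpha\gamma(\sigma)} . \tag{3.10}
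$$

**Part 5. Roughness.**

By (3.3), $\|\nabla\psi_\mu\|_2\lesssim\Xi_\mu:=2^j+2^{\alpha j}|k'|$. For both weights, $\Xi_\mu\le2^{j-j/(2\beta)}\omega_i(\mu)$. Hence

$$
\sum_{\Xi_\mu>T}|c_\mu|^2\lesssim\sum_{j\ge0}2^{-j}\min\{1,(2^j/T)^{2\beta}\}\lesssim\frac1T .
$$

It follows that

$$
\sum_\mu|c_\mu|^2\|\psi_\mu(\cdot-z)-\psi_\mu\|_2^2
\lesssim\sum_\mu|c_\mu|^2\min\{1,|z|\Xi_\mu\}^2
=2|z|^2\int_0^{1/|z|}T\sum_{\Xi_\mu>T}|c_\mu|^2\,dT\lesssim|z| .
$$

**Part 6. Conclusion.**

Enumerate $\mathcal D_0,\ \mathcal D_1\setminus\mathcal D_0,\dots$ at the odd positions, and the remaining elements of $\mathrm{SH}$ at the even positions. For a sum of horizon functions, add the coefficient sequences and take the union of the selected sets. This changes the bounds only by factors depending on $\nu$.

Given $N$, take the largest $J$ for which the resulting upper bound on the number of terms is less than $N$. If there is none, take $I_N=\emptyset$. For large $N$ we have $N\asymp2^{Jn\alpha}$, or $N\asymp J2^{J/\beta}$ in the critical case. The three assertions follow from (3.9), (3.10) and Part 5. ∎

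For tight generators, the bendings can be found without knowing the edge. Note that the map $f\mapsto f^+$ is a fixed linear operator.

**Corollary 3.4.** *Let $\psi$ be tight, let $f$ be a horizon function for the first coordinate, and put $t_J=2^{-J(1+n\alpha)}$. In each cell of $\mathcal D_J$, choose a bending $b$ that maximizes*

$$
\sum_{k:\ \psi_{j,m,b+k}\in\mathcal D_J}\big(\tau^d|\langle f^+,\psi_{j,m,b+k}\rangle|^2-t_J\big)_+ .
$$

*In the Parseval expansion of $f^+$ for these bendings, keep the terms that contribute positively to these sums. The result has $O(2^{Jn\alpha})$ terms and squared error $O(2^{-J})$ on $Q$. In the critical case both bounds gain a factor $J+1$.*

*Proof.* By (2.2), the total coefficient energy on the scales $j\ge0$ is the same for all bending fields. The rule therefore minimizes the cost

$$(\text{discarded energy on the scales }j\ge0)+t_J\cdot(\text{number of terms})$$

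over all fields and all selections from $\mathcal D_J$. By (3.9), the minimum is $O(2^{-J})$, or $O((J+1)2^{-J})$ in the critical case. By (3.2), the discarded energy bounds the squared error. ∎

For a usual cartoon, one applies the rule to each piece of the fixed partition of unity and keeps the coordinate with the least cost.

## 4. The Optimality Result

We now consider arbitrary dictionaries. For any integer $l\ge1$, put

$$
D=\dim\mathcal P_l=\binom{n+l}{n},\qquad q=q_{n,l}=2\binom{n+l}{n+1}=\frac2n\sum_{|a|\le l}|a| .
$$

For $l=\lceil\sigma\rceil-1$, formula (1.1) becomes

$$
\gamma(\sigma)=1+\frac{\sigma D}n-\frac q2 . \tag{4.1}
$$

A finite-dimensional family of images suffices for the lower bound. Fix a smooth $g$ that is supported in $Q$ and equals $1$ on $\frac12Q$. The *test images* are

$$f_P=g\,\mathbf 1_{\{x_1<P(x')\}},\qquad P\in\mathcal P_l,\quad|P|\le\tfrac14 .$$

For every $\beta$, they belong to $\mathcal E^\beta(\nu)$ once $\nu$ is large enough.

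**Theorem 4.1.**

1. *For every $l\ge1$ there are $c,\delta_0>0$, depending only on $d$ and $l$, with the following property. Let $\varphi_1,\dots,\varphi_M\in L^2(\mathbb R^d)$ be arbitrary, and let $0<\delta\le\delta_0$. Suppose that every test image has an $N$-term approximation from this set with squared error at most $\delta$ on $Q$ and roughness at most $V$. Then*
$$
M\ge c\,V^{-q/2}\,\delta^{-D}\,N^{1-q/2}. \tag{4.2}
$$
2. *Let $1<\sigma\le d+1$ and $l=\lceil\sigma\rceil-1$, and let $(\varphi_i)$ be any bounded sequence in $L^2(\mathbb R^d)$. Suppose that every test image has coefficients $c_i$ and sets $\emptyset=I_1\subset I_2\subset\cdots$ that satisfy $\#I_N\le N$, $I_N\subset[1,CN^\kappa]$ and (3.1), with a common constant $C$. Then $\kappa\ge\gamma(\sigma)$. No bound on the roughness is needed.*

By (4.1), the first part matches Theorem 3.3 up to a constant factor.

**Corollary 4.2.** *Let $1<\sigma\le\beta$, excluding the critical case. Fix $\nu$, and then $C$, sufficiently large. Let $M(N)$ be the least size of a subset of $L^2(\mathbb R^d)$ from which every $f\in\mathcal E^\beta(\nu)$ has an $N$-term approximation with squared error at most $CN^{-\sigma/n}$ and roughness at most $C$. Then*

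$$M(N)\asymp N^{\gamma(\sigma)}\qquad(N\to\infty),$$

*and this order is attained by higher-order shearlets.*

Logarithmic losses in the error, or roughness $N^{o(1)}$, do not change the exponent in (4.2). The degree $\gamma(\sigma)$ is therefore optimal in the critical case as well.

The idea of the proof is that a single function can correlate strongly with only a few polynomial edges. Two lemmas make this quantitative. Let $\mathcal P^0_{n,l}$ be the space of polynomials in $\mathcal P_l$ without constant term, and put

$$T_{n,l}v(P)=\int_{\mathbb R^n}v(y)e^{2\pi \mathrm iP(y)}dy,\qquad P\in\mathcal P^0_{n,l}.$$

Drury's theorem [15] states that, for $l\ge2$, the operator $T_{1,l}$ is bounded from $L^r(\mathbb R)$ to $L^{r'l(l+1)/2}(\mathbb R^l)$ whenever $r'l(l+1)>l^2+l+2$. Here $r'$ is the dual exponent. We use only the case $r=2$.

**Lemma 4.3.** *For all $n,l\ge1$ and all compactly supported $v\in L^2(\mathbb R^n)$,*

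$$\|T_{n,l}v\|_{L^q(\mathcal P^0_{n,l})}\lesssim\|v\|_2,\qquad q=q_{n,l}.$$

*Proof.* For $l=1$ this is Plancherel's theorem, and for $n=1$ it is Drury's theorem. Let $n,l\ge2$ and argue by induction on $n$. By density we may assume that $v$ is continuous and $\|v\|_2=1$.

Write $y=(t,z)\in\mathbb R\times\mathbb R^{n-1}$ and

$$P(t,z)=P_0(t)+\sum_{1\le|a|\le l}P_a(t)z^a,\qquad\deg P_a\le l-|a| .$$

For $\mathbf P=(P_a)_{a\ne0}$, put

$$
h_{\mathbf P}(t)=\int v(t,z)\,e^{2\pi \mathrm i\sum_{a\neq0}P_a(t)z^a}dz,\qquad w(t)=\|v(t,\cdot)\|_2 .
$$

Then $T_{n,l}v(P)=T_{1,l}h_{\mathbf P}(P_0)$. Real interpolation of Drury's estimate with the trivial $L^1\to L^\infty$ bound shows that $T_{1,l}$ maps the Lorentz space $L^{r,q}$ to $L^q$, where $q/r=q-l(l+1)/2$. With $Y_s=\{2^s<|h_{\mathbf P}|\le2^{s+1}\}$, this gives

$$
\int|T_{n,l}v(P)|^q\,dP_0\lesssim\sum_{s\in\mathbb Z}2^{sq}|Y_s|^{q-l(l+1)/2}. \tag{4.3}
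$$

Put $q_i=q_{n-1,i}$ for $1\le i\le l$. Then $q_i\ge2$ and $\sum_iq_i=q$. Fix distinct nodes $\mathbf t=(t_1,\dots,t_l)$, and parametrize $P_a$ by its values at $t_{|a|},\dots,t_l$. The Jacobian is the product of Vandermonde determinants

$$
W(\mathbf t)=\prod_{1\le|a|\le l}\ \prod_{|a|\le i<i'\le l}|t_i-t_{i'}| .
$$

The number of factors is

$$e_0=\sum_{1\le|a|\le l}\binom{l-|a|+1}2=\frac q2-\frac{l(l+1)}2 .$$

At the node $t_i$, the values $P_a(t_i)$ with $|a|\le i$ are free coordinates. Those with $|a|>i$ depend only on the coordinates at later nodes, and they merely multiply $v(t_i,\cdot)$ by a unimodular function. Integrate successively over the coordinates at $t_1,t_2,\dots,t_l$, using the induction hypothesis for $T_{n-1,i}$ at the $i$-th step. This gives

$$
W(\mathbf t)\int\prod_i|h_{\mathbf P}(t_i)|^{q_i}\,d\mathbf P\lesssim\prod_iw(t_i)^{q_i}.
$$

Since $\int w^2=1$, we conclude that $\int\Phi(\mathbf P)\,d\mathbf P\lesssim1$, where

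$$
\Phi(\mathbf P)=\int_{\{w>0\}^l}W(\mathbf t)\prod_i|h_{\mathbf P}(t_i)|^{q_i}w(t_i)^{2-q_i}\,d\mathbf t .
$$

It remains to bound the right side of (4.3) by $\Phi(\mathbf P)$. Suppose that $|Y_s|>0$. By Chebyshev's inequality, $0<w^2\le2/|Y_s|$ on at least half of $Y_s$. The tuples from this subset whose entries are at least $|Y_s|/(8l)$ apart form a set of measure at least $(|Y_s|/4)^l$. Their contribution to $\Phi(\mathbf P)$ is

$$
\gtrsim|Y_s|^l\cdot|Y_s|^{e_0}\cdot2^{sq}\cdot|Y_s|^{q/2-l}=2^{sq}|Y_s|^{q-l(l+1)/2}.
$$

The sets $Y_s^l$ are disjoint, so these contributions add up. ∎

Fix a real $\theta\in C_c^\infty((-1,1))$ with $n$ vanishing moments and $\int_0^1\theta=1$. The $n$-th derivative of a suitable bump has these properties. With $Q'=[-\frac12,\frac12]^n$, define

$$
R_\lambda u(P)=\lambda^{1/2}\int_{\mathbb R\times Q'}u(x)\,\theta\big(\lambda(x_1-P(x'))\big)\,dx,\qquad P\in\mathcal P_l .
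$$

This is a higher-order shearlet coefficient, with an element of unit length and width $1/\lambda$.

**Lemma 4.4.** *For $\lambda>0$ and $u\in L^2(\mathbb R^d)$, we have $\|R_\lambda u\|_{L^q(\mathcal P_l)}\lesssim\lambda^{-D/q}\|u\|_2$.*

*Proof.* Write $P=t+P^0$, with $t\in\mathbb R$ and $P^0\in\mathcal P_{n,l}^0$. Then

$$
R_\lambda u(P)=\lambda^{-1/2}\int e^{2\pi \mathrm i\xi t}\,\overline{\hat\theta(\xi/\lambda)}\ T_{n,l}\big[\hat u(\xi,\cdot)\mathbf 1_{Q'}\big](\xi P^0)\,d\xi .
$$

Apply the Hausdorff–Young inequality in $t$, Minkowski's inequality, and Lemma 4.3 on the $(D-1)$-dimensional space $\mathcal P^0_{n,l}$. We get

$$
\|R_\lambda u\|_q\lesssim\lambda^{-1/2}\Big\|\,|\hat\theta(\xi/\lambda)|\,|\xi|^{-(D-1)/q}\,\|\hat u(\xi,\cdot)\|_2\Big\|_{L^{q'}(d\xi)} .
$$

Since $(D-1)/q\le n/2$, the function $|\hat\theta(\xi)||\xi|^{-(D-1)/q}$ is bounded and decays rapidly. Hölder's inequality with $\frac1{q'}=\frac12+(\frac12-\frac1q)$ bounds the right side by a constant times

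$$\lambda^{-1/2}\,\lambda^{-(D-1)/q}\,\lambda^{1/2-1/q}\,\|u\|_2=\lambda^{-D/q}\|u\|_2 .\qquad∎$$

*Proof of Theorem 4.1.* Given $\delta$, put

$$\lambda=\frac1{16\|\theta\|_2^2\,\delta},\qquad\Delta u(x)=u(x_1-1/\lambda,x')-u(x).$$

Choose $\delta_0$ so that $\lambda\ge8$. For $|P|\le\frac14$, the number $R_\lambda\Delta u(P)$ then depends only on the restriction of $u$ to $\frac12Q$. Its modulus is at most $2\|\theta\|_2\|u\|_{L^2(Q)}$.

On the support of the integrand, $\Delta f_P$ is the indicator function of $\{0\le x_1-P(x')<1/\lambda\}$. Hence $R_\lambda\Delta f_P(P)=\lambda^{-1/2}$. So if $\sum_{i\in I}c_i\varphi_i$ approximates $f_P$ with squared error at most $\delta$, then

$$
\tfrac12\lambda^{-1/2}\le\sum_{i\in I}|c_i|\,|R_\lambda\Delta\varphi_i(P)| . \tag{4.4}
$$

**Part 1.** Discard any $\varphi_i$ with $\Delta\varphi_i=0$, and put $u_i=\Delta\varphi_i/\|\Delta\varphi_i\|_2$. The roughness bound gives $\sum_{i\in I}|c_i|^2\|\Delta\varphi_i\|_2^2\le V/\lambda$. By (4.4) and Hölder's inequality,

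$$
\tfrac12\le V^{1/2}N^{1/2-1/q}\Big(\sum_{i=1}^M|R_\lambda u_i(P)|^q\Big)^{1/q}.
$$

The selection $I$ no longer appears. Raise this to the power $q$ and integrate over $|P|\le\frac14$. Lemma 4.4 yields

$$1\lesssim V^{q/2}N^{q/2-1}M\lambda^{-D},$$

which is (4.2).

**Part 2.** Let $N$ be a large power of two and $\delta=CN^{-\sigma/n}$, so that $\lambda\asymp N^{\sigma/n}$. Split $I_N$ into the blocks $I_{2K}\setminus I_K$, for $K=1,2,4,\dots,N/2$. Such a block has at most $2K$ elements, and by (3.1) its coefficients have $\ell^2$ norm $O(K^{-\sigma/(2n)})$.

Apply Hölder's inequality on each block in (4.4), and extend the resulting $\ell^q$ sum to all $i\le C(2K)^\kappa$. Then take the $L^q$ norm over $|P|\le\frac14$. By Lemma 4.4,

$$
\lambda^{D/q-1/2}\lesssim\sum_{K<N}K^{e(\kappa)}\max_{i\le C(2K)^\kappa}\|\Delta\varphi_i\|_2,\qquad
e(\kappa)=\frac12-\frac\sigma{2n}+\frac{\kappa-1}q . \tag{4.5}
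$$

By (4.1), $e(\gamma(\sigma))=\frac\sigma n(\frac Dq-\frac12)$, so the left side is comparable to $N^{e(\gamma(\sigma))}$. Moreover, $D/q=d/(2l)$, and $l\le d$ because $\sigma\le d+1$.

Suppose that $\kappa<\gamma(\sigma)$. If $l<d$, then $e(\gamma(\sigma))>0$, and the right side of (4.5) is $o(N^{e(\gamma(\sigma))})$. This is a contradiction.

If $l=d$, the left side equals $1$ and $e(\kappa)<0$. For each fixed $i$, continuity of translations gives $\|\Delta\varphi_i\|_2\to0$ as $N\to\infty$. By dominated convergence the right side tends to $0$, which is again a contradiction. ∎

## 5. Conclusion and Future Work

Higher-order shearlets form frames because bending commutes with the operator that translations and shears produce in each cell. They reach every exponent up to the benchmark for $C^\beta$ edges. Among all dictionaries whose approximants have bounded roughness, they do so with the least possible order of size. Beyond the pixel count $N^{\sigma d/n}$, the necessary redundancy is $N$ raised to the power $\frac1n\sum_{|a|\ge2}(\sigma-|a|)_+$. This exponent becomes positive exactly when $\sigma$ passes $2$.

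Some questions are not settled here. Theorem 4.1 does not cover approximants with unrestricted cancellation, and we make no claim about the minimal degree in that setting. We have also not determined whether the logarithm in the critical planar case is necessary for these systems. Finally, our image model has no corners. Treating them at high orders may require combining several values of $\alpha$ in one system.
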